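\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\vol}{vol}
\newcommand{\dv}{\,dv}

\begin{document}

\title[A short proof for the $S^1$-Yamabe invariant]
{A short proof of the bounds for the $\boldsymbol{S^1}$-equivariant
Yamabe invariant of 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ammann, Madani and Pilca on the
equivariant Yamabe invariant of a closed oriented $3$-manifold with a fixed
point free circle action. We enclose the invariant between the suprema of two
polynomials of the form $As-Bs^4$, and all three cases of the theorem are read
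off from the coefficients. The proof needs neither the covering theory of
Seifert fibrations nor elliptic theory on orbifolds.
\end{abstract}

\maketitle

\section{Overview of the classical Yamabe invariant}

For a Riemannian metric $g$ on a closed $3$-manifold $M$, let
\[
J(g):=\vol(M,g)^{-1/3}\int_M\Scal_g\dv_g .
\]
Minimizing $J$ in a conformal class gives the Yamabe constant $\mu(M,[g])$, and
the supremum of these constants is the Yamabe invariant $\sigma(M)$. By work of
Aubin \cite{aubin76}, the largest possible value is
\[
\sigma(S^3)=\mu(S^3,[g_{\rm st}])=6(2\pi^2)^{2/3}.
\]
Schoen \cite{schoen} conjectured that the round metric also realizes the Yamabe
invariant of every spherical space form. Bray and Neves \cite{brayneves} proved
this for $\mathbb RP^3$. Recent preprints, based on Poincar\'e--Einstein
fillings, treat all lens spaces \cite{mwyz} and all $3$-dimensional spherical
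space forms \cite{loren}. We make no use of these works.

\section{Overview of the equivariant Yamabe invariant}

If a compact Lie group $G$ acts on $M$ and only invariant metrics are admitted,
one obtains the equivariant Yamabe invariant $\sigma^G(M)$. This setting goes
back to B\'erard Bergery \cite{bb}, who also determined the circle actions on
$3$-manifolds which preserve a metric of positive scalar curvature. For actions
with a finite orbit, upper bounds are due to Hebey and Vaugon \cite{hv} and to
Wang and Yao \cite{wy}.

A circle action without fixed points has no finite orbit. For such actions,
Ammann, Madani and Pilca \cite{amp} showed that the Euler characteristic $\chi$
of the quotient orbifold and the Chern number $c$ of the action decide whether
$\sigma^{S^1}(M)$ is zero, positive and finite, or infinite. In the middle case
they found an explicit upper bound, which is sharp for the Hopf action. The
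precise statement is Theorem~\ref{main} below.

Their proof, the only one we know of, obtains the lower bounds by three separate
arguments. For $\chi>0$, it solves a Poisson equation on the orbifold and
constructs a metric of positive scalar curvature. For $\chi>0$ and $c=0$, it
invokes the structure theory of Seifert fibrations \cite{scott} to find an
equivariant finite covering by $S^1\times S^2$, lets product metrics descend,
and compares Yamabe constants along the covering. For $\chi\le0$, it estimates a
collapsing sequence.

Our strategy is to replace these three arguments by one. An invariant metric
with orbits of unit speed carries two connection forms: that of the circle
action, and the Levi-Civita form of the quotient. We correct both by the same
operator, so that both curvatures are replaced by their mean values. This only
takes the Poisson equation on the smooth manifold $M$. Rescaling the orbits then
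gives metrics $g_s$ whose equivariant Yamabe constants are at least $as-bs^4$,
for all $s>0$ and whatever $\chi$ and $c$ are. The upper bound has the same
shape, and the theorem follows by looking at the coefficients. The orbifold
enters only through the meaning of $\chi$ and $c$, and the solution of the
equivariant Yamabe problem is not needed.

The individual tools are known. The test metric for the upper bound, and its
combination with the Gau\ss--Bonnet and Cauchy--Schwarz formulas, come from
\cite{amp}; we only shorten that computation. The conformal change of the
quotient and the rescaling of the orbits (see \cite[9.G]{besse}) also occur
there. Prescribing the curvature of a circle connection within its cohomology
class is classical \cite{kobayashi}, and connections of constant curvature on
Seifert manifolds are used, for instance, in \cite{moy}. Our contribution is to
perform these deformations simultaneously, in the single identity
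\eqref{master}, and to derive from it one lower bound covering all cases.

\section{Preliminaries and definitions}

\subsection{Definition of the $S^1$-Yamabe invariant}

Throughout, $M$ is a closed connected oriented $3$-manifold with a smooth action
of $S^1=\mathbb R/2\pi\mathbb Z$ without fixed points. The generating vector
field $K$ thus has no zeros. As usual, we take the action to be effective;
dividing by its finite kernel does not change the set of invariant metrics. All
functions and metrics are smooth, and ``invariant'' means $S^1$-invariant. For an
invariant metric $g$ we put
\[
\mu(M,[g]^{S^1}):=\inf_u J(u^4g),\qquad
\sigma^{S^1}(M):=\sup_g\mu(M,[g]^{S^1}),
\]
where $u$ runs over the positive invariant functions and $g$ over the invariant
metrics. The conformal transformation law of the scalar curvature gives
\begin{equation}\label{yamabe}
J(u^4g)=\frac{\int_M\bigl(8|du|_g^2+\Scal_g u^2\bigr)\dv_g}
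{\bigl(\int_M u^6\dv_g\bigr)^{1/3}}.
\end{equation}

The quotient $\Sigma:=M/S^1$ is a closed oriented $2$-orbifold, and
$L:=M\times_{S^1}\mathbb C$ is an orbifold line bundle over it. We denote the
rational Chern numbers of $T\Sigma$ and $L$ by
\[
\chi=\chi(\Sigma):=\langle c_1(T\Sigma),[\Sigma]\rangle,\qquad
c=c_1(L,\Sigma):=\langle c_1(L),[\Sigma]\rangle .
\]

\subsection{Scalar curvature for orbits of constant speed}\label{sec.curv}

Let $g$ be an invariant metric for which $|K|$ is constant, and set
\[
\omega:=g(K,\cdot)/|K|,\qquad h:=g-\omega^2,\qquad \eta:=*\omega .
\]
Cartan's formula gives $\iota_Kd\omega=0$, so $d\omega=f\eta$ for an invariant
function $f$. In a flow box of $K$, the tensor $h$ is the pull-back of a metric
on a disc. Pulling back an orthonormal coframe $\theta^1,\theta^2$ of this
metric with $\eta=\theta^1\wedge\theta^2$, its connection form $\alpha$ and its
Gau\ss\ curvature $\kappa$, we have
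\begin{equation}\label{structure}
d\theta^1=-\alpha\wedge\theta^2,\qquad d\theta^2=\alpha\wedge\theta^1,\qquad
d\alpha=\kappa\eta,\qquad d\omega=f\eta .
\end{equation}
As $\kappa$ does not depend on the choices, it is a smooth invariant function on
all of $M$, including the exceptional orbits. The next lemma is a special case
of O'Neill's formula \cite[9.37]{besse}; we include the verification.

\begin{lemma}\label{scal}
We have $\Scal_g=2\kappa-\frac12f^2$.
\end{lemma}

\begin{proof}
Put $\theta^0:=\omega$. By \eqref{structure}, the skew-symmetric matrix with
entries
\[
\gamma_{01}=\tfrac f2\,\theta^2,\qquad \gamma_{02}=-\tfrac f2\,\theta^1,\qquad
\gamma_{12}=\alpha-\tfrac f2\,\theta^0
\]
satisfies $d\theta^i=-\sum_j\gamma_{ij}\wedge\theta^j$, so it is the Levi-Civita
connection of $g$. The coefficient of $\theta^i\wedge\theta^j$ in
$d\gamma_{ij}+\sum_k\gamma_{ik}\wedge\gamma_{kj}$ is $\kappa-\frac34f^2$ for
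$(i,j)=(1,2)$, and $\frac14f^2$ for $(i,j)=(0,1)$ and $(0,2)$. The scalar
curvature is twice the sum of these three sectional curvatures.
\end{proof}

If $|K|=1$, then $\kappa\eta$ and $f\eta$ are curvature forms of $T\Sigma$ and
$L$. By the Chern--Weil formula (see \cite{satake} and \cite[Chapter~4]{bg}),
their integrals over $\Sigma$ are $2\pi\chi$ and $\pm2\pi c$, the sign being a
matter of convention. All but finitely many orbits have length $2\pi$, hence
\begin{equation}\label{cw}
\int_M\kappa\dv_g=4\pi^2\chi,\qquad \int_M f\dv_g=\pm4\pi^2c .
\end{equation}

\subsection{Two analytical ingredients}\label{sec.analysis}

We use two textbook facts about a closed connected Riemannian $3$-manifold
\cite[Chapters~2 and~4]{aubin98}. The first is the Sobolev inequality
$\|u\|_6^2\le C(\|du\|_2^2+\|u\|_2^2)$. The second is that every smooth function
$F$ of mean zero equals $\Delta\varphi$ for some smooth $\varphi$, where
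$\Delta=d^*d$. If the metric and $F$ are invariant, then averaging over $S^1$
makes $\varphi$ invariant.

\section{The $S^1$-Yamabe invariant}

\subsection{The Yamabe functional on a family of metrics}

Let $g=\omega^2+h$ be an invariant metric with $|K|=1$. For an invariant
function $\varphi$, locally with $d\varphi=\varphi_1\theta^1+\varphi_2\theta^2$,
we define the invariant $1$-form
\[
d^c\varphi:=\iota_K{*d\varphi}=\varphi_2\theta^1-\varphi_1\theta^2 .
\]
By Cartan's formula,
\begin{equation}\label{ddc}
dd^c\varphi=-\iota_K\,d{*d\varphi}=(\Delta\varphi)\,\eta .
\end{equation}

\begin{proposition}\label{family}
For invariant functions $\varphi,\psi$ and $s>0$, consider the invariant metric
\[
g_s:=s^3(\omega+d^c\psi)^2+e^{2\varphi}h .
\]
Then every positive invariant function $u$ satisfies
\begin{equation}\label{master}
J(u^4g_s)=
\frac{s\int_M\bigl(8|du|^2+2(\kappa+\Delta\varphi)u^2\bigr)\dv_g
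-\frac{s^4}2\int_M(f+\Delta\psi)^2e^{-2\varphi}u^2\dv_g}
{\bigl(\int_M e^{2\varphi}u^6\dv_g\bigr)^{1/3}},
\end{equation}
where $|du|$, $\Delta$, $\kappa$ and $f$ refer to $g$.
\end{proposition}

\begin{proof}
In the metric $g_s$, the field $K$ has constant length $s^{3/2}$. The forms
$\omega$, $\theta^i$, $\eta$ of Section~\ref{sec.curv} become
$s^{3/2}(\omega+d^c\psi)$, $e^\varphi\theta^i$, $e^{2\varphi}\eta$, and the first
two equations of \eqref{structure} show that $\alpha$ becomes
$\alpha+d^c\varphi$. By \eqref{ddc}, the functions $\kappa$ and $f$ therefore
become
\[
e^{-2\varphi}(\kappa+\Delta\varphi)\qquad\text{and}\qquad
s^{3/2}e^{-2\varphi}(f+\Delta\psi).
\]
Moreover, $dv_{g_s}=s^{3/2}e^{2\varphi}dv_g$ and
$|du|_{g_s}^2=e^{-2\varphi}|du|^2$, because $d^c\psi$ and $du$ are combinations
of $\theta^1$ and $\theta^2$. Now apply Lemma~\ref{scal} and \eqref{yamabe} to
$g_s$.
\end{proof}

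\subsection{Oriented $3$-manifolds}

We can now prove the main theorem of \cite{amp}.

\begin{theorem}[Ammann--Madani--Pilca]\label{main}
Let $S^1$ act without fixed points on a closed connected oriented $3$-manifold
$M$.
\begin{enumerate}[label=\roman*)]
\item If $\chi(\Sigma)>0$ and $c_1(L,\Sigma)\ne0$, then
\[
0<\sigma^{S^1}(M)\le\sigma(S^3)
\left(\frac{\chi(\Sigma)}{2\sqrt{|c_1(L,\Sigma)|}}\right)^{4/3}.
\]
\item If $\chi(\Sigma)>0$ and $c_1(L,\Sigma)=0$, then $\sigma^{S^1}(M)=\infty$.
\item If $\chi(\Sigma)\le0$, then $\sigma^{S^1}(M)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $A\in\mathbb R$ and $B\ge0$, let
\[
Q(A,B):=\sup_{s>0}\,(As-Bs^4)=
\begin{cases}
\frac34A^{4/3}(4B)^{-1/3}&\text{if }A>0,\ B>0,\\
\infty&\text{if }A>0,\ B=0,\\
0&\text{if }A\le0.
\end{cases}
\]
We claim that there are real numbers $a$ and $b\ge0$, with $a>0$ if $\chi>0$ and
$b=0$ if $c=0$, such that
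\begin{equation}\label{twosided}
Q(a,b)\le\sigma^{S^1}(M)\le8\pi^{4/3}\,Q(\chi,c^2).
\end{equation}
This gives i), ii) and iii) at once: $Q$ is never negative, and in case i) the
right-hand side equals
$6\pi^{4/3}\chi^{4/3}(4c^2)^{-1/3}=\sigma(S^3)\bigl(\chi/(2\sqrt{|c|})\bigr)^{4/3}$.

\smallskip\noindent\emph{Upper bound.}
Dividing any invariant metric by $|K|^2$ gives a conformal invariant metric $g$
with $|K|=1$. Write its volume as $V=\pi^2s^{-3}$. By Lemma~\ref{scal},
\eqref{cw} and the Cauchy--Schwarz inequality
$\int_Mf^2\dv_g\ge(4\pi^2c)^2/V$,
\[
\mu(M,[g]^{S^1})\le J(g)\le
V^{-1/3}\Bigl(8\pi^2\chi-\frac{8\pi^4c^2}{V}\Bigr)
=8\pi^{4/3}(\chi s-c^2s^4).
\]

\smallskip\noindent\emph{Lower bound.}
Fix one invariant metric $g$ with $|K|=1$, and let $\bar\kappa$ and $\bar f$ be
the mean values of $\kappa$ and $f$. By Section~\ref{sec.analysis}, there are
invariant functions $\varphi,\psi$ with
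\[
\kappa+\Delta\varphi=\bar\kappa,\qquad f+\Delta\psi=\bar f .
\]
Let $u$ run over the positive invariant functions with
$\int_Me^{2\varphi}u^6\dv_g=1$, and put
\[
a:=\inf_u\int_M\bigl(8|du|^2+2\bar\kappa u^2\bigr)\dv_g,\qquad
b:=\frac{\bar f^{\,2}}2\,\sup_u\int_Me^{-2\varphi}u^2\dv_g .
\]
Since $J$ is scale invariant, \eqref{master} yields
\[
\sigma^{S^1}(M)\ge\mu(M,[g_s]^{S^1})\ge as-bs^4\qquad\text{for all }s>0,
\]
once we know that $a$ and $b$ are finite. The normalization keeps $\|u\|_6$
between two positive constants. Hence $\|u\|_2$ is bounded by H\"older's
inequality, and $a$ and $b$ are indeed finite. If $\chi>0$, then $\bar\kappa>0$
by \eqref{cw}, and the Sobolev inequality gives $a>0$. If $c=0$, then $\bar f=0$
by \eqref{cw}, so $b=0$. This proves \eqref{twosided}.
\end{proof}

\subsection{The case of the Hopf action}

\begin{corollary}[\cite{amp}]
The Hopf action satisfies $\sigma^{S^1}(S^3)=\sigma(S^3)$.
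\end{corollary}

\begin{proof}
Here $\chi=2$ and $|c|=1$, so Theorem~\ref{main} gives
$\sigma^{S^1}(S^3)\le\sigma(S^3)$. The round metric is invariant, hence
$\sigma^{S^1}(S^3)\ge\mu(S^3,[g_{\rm st}])=\sigma(S^3)$.
\end{proof}

\end{document}
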